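\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{iThm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\e}{\epsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\dm}{\mathbin{\dot-}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ind}{ind}
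\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Quantifier reduction and arithmetic in \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every infinite-dimensional simple exact unital \cstar-algebra interprets true arithmetic. If such an algebra has an arithmetical presentation, then it does not admit quantifier reduction, even after finitely many arithmetical predicates are added to the language. This applies to the reduced \cstar-algebras of nonabelian free groups and to the Jiang--Su algebra. We also prove that every \cstar-algebra with a decidable theory is subhomogeneous.
\end{abstract}

\maketitle

\section*{Introduction}

How much model theory can say about a structure depends on how well its definable objects can be described, and the usual measure of the difficulty is the number of alternations of quantifiers that their definitions need. Eagle, Farah, Kirchberg and Vignati \cite{EFKV} proved that $M_2(\bbC)$ is the only noncommutative \cstar-algebra in which quantifiers can be avoided altogether. They closed with two questions. Does some natural \cstar-algebra have \emph{quantifier reduction}, meaning that a fixed number of alternations suffices, as it does in free groups by a theorem of Sela \cite{Sela}? And can quantifier elimination be restored by adding a few natural symbols to the language?

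We show that both answers are negative for exact \cstar-algebras without subhomogeneous ideals. We read `natural' as having an \emph{arithmetical presentation}: the norms of the rational $^*$-polynomials in some sequence of generators can be defined in $(\bbN,+,\cdot)$. This is much weaker than having a computable presentation. \emph{True arithmetic} is the theory of $(\bbN,+,\cdot)$.

\begin{iThm}\label{T1}
Let $A$ be a separable exact \cstar-algebra with no nonzero subhomogeneous ideal, for instance an infinite-dimensional simple one. Then $\Th(A)$ computes true arithmetic. If $A$ has an arithmetical presentation, then moreover:
\begin{enumerate}
\item $\Th(A)$ is Turing equivalent to true arithmetic;
\item $A$ does not have quantifier reduction, and $\Th(A)$ has no axiomatization with a bounded number of alternations of quantifiers;
\item clause (2) holds for every expansion of $A$ by finitely many arithmetical predicates.
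\end{enumerate}
\end{iThm}

In particular the analogue of Sela's theorem fails for $\cst_r(\bbF_n)$, $n\geq 2$, with or without a symbol for the trace. Part of the argument uses no approximation property, and gives the following.

\begin{iThm}\label{T2}
Every \cstar-algebra whose theory is decidable is subhomogeneous.
\end{iThm}

\begin{iThm}\label{T3}
The theory, in the language of \cstar-algebras, of an infinite-dimensional factor with separable predual computes true second-order arithmetic. As \cstar-algebras, $\mathcal B(\ell^2)$, the hyperfinite II$_1$ factor and the free group factors do not have quantifier reduction.
\end{iThm}

The idea is as follows. A single formula detects whether two tuples of operators are almost intertwined by a Hilbert--Schmidt operator. By property (T), the irreducible representations of $\bbZ^3\rtimes\SL_3(\bbZ)$ are uniformly separated for this formula. Two self-similarities of the group arrange some of them in a copy of the grid $\bbN^2$, on which direct sums code finite sets. A tuple in an exact algebra meets only finitely many points of the grid, and this lets us recognize the grid among arbitrary tuples.

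Goldbring and Hart \cite{GH1} gave hyperarithmetic upper bounds for the theories of a number of operator algebras, and the upper bound in Theorem~\ref{T1} is obtained in the same way. Using $\mathrm{MIP}^*=\mathrm{RE}$ they showed that the universal theory of the hyperfinite II$_1$ factor is not computable \cite{GH2}; see \cite{AGH} for related results on \cstar-algebras. Goldbring asked whether that factor interprets arithmetic in the tracial language \cite[Question~7.1]{Gol}. We do not consider that language here. The closest work on quantifier reduction is by Farah, Jekel and Pi \cite{FJP}, who used quantum expanders to refute model completeness for many tracial von Neumann algebras.

Several of our tools are borrowed. The use of property (T) to obstruct exactness is due to Wassermann \cite{Was}, and the separation of tuples by minimal tensor norms to Junge and Pisier \cite{JP}. Passing from almost central states to almost central vectors is a technique of Connes \cite{Con}. The self-similarity of integral affine groups appears in \cite{BS}. As we recall, the same dilation also underlies the recent negative solution of Kirchberg's Embedding Problem \cite{KEP}, which we do not use.

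Section~\ref{S.QR} contains preliminaries, a test for quantifier reduction, and a reduction to primitive algebras. Section~\ref{S.Tuples} contains the analytic estimates. Theorems~\ref{T1} and~\ref{T3} are proved in Section~\ref{S.Arith}. In Section~\ref{S.Und} we prove Theorem~\ref{T2} and discuss what remains open.

Ideals are closed and two-sided. A \cstar-algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension. The algebras whose theories we study are unital (the nonunital case is treated at the end of Section~\ref{S.Und}), but subalgebras and $^*$-homomorphisms need not be. We write $s\dm t=\max(s-t,0)$.

\section{Quantifier reduction}\label{S.QR}

We use continuous logic in the language of unital \cstar-algebras, as in \cite[\S1]{EFKV}. Variables range over the unit ball.

The \emph{depth} of a quantifier-free formula is $0$. Connectives do not increase depth, and a block of suprema, or of infima, increases it by $1$. The \emph{basic} formulas are generated by $\phi/2$, $\phi\dm\psi$, $\sup$ and $\inf$ from the formulas $\norm{P(\bar x)}$, where $P$ is a $^*$-polynomial over $\bbQ(i)$ whose coefficients have absolute values of sum at most $1$. Every $[0,1]$-valued formula is a uniform limit of basic formulas of no greater depth (see \cite[\S6]{BBHU}). The approximations can be found effectively if the coefficients and connectives are computable, as they will be in every formula that we construct.

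\begin{defn}
A \cstar-algebra $A$ has \emph{quantifier reduction} if there is $k$ such that, on $A$, every formula is a uniform limit of formulas of depth at most $k$.

We identify $\Th(A)$ with the set of pairs $(\sigma,r)$ where $\sigma$ is a basic sentence, $r\in\bbQ$ and $\sigma^A<r$. Its restriction to sentences of depth at most $k$ is $\Th_k(A)$. The theory of $A$ is \emph{decidable} if an algorithm computes $\sigma^A$ from $\sigma$ to any given precision.

An \emph{arithmetical presentation} of $A$ is a generating sequence $\bar c$ such that the set of pairs $(P,r)$ with $P$ a $^*$-polynomial over $\bbQ(i)$, $r\in\bbQ$ and $\norm{P(\bar c)}<r$ is arithmetical. A bounded uniformly continuous predicate on the unit ball is \emph{arithmetical} if its values at tuples of points $P(\bar c)$ are arithmetical in the same sense.
\end{defn}

These definitions, and the next two results with their proofs, apply equally to expansions of $A$ by finitely many predicates or constants. The following is our test for quantifier reduction.

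\begin{prop}\label{P.test}
Suppose that $A$ has quantifier reduction, or that its theory is axiomatized by sentences of bounded depth. Then for some $m$ the values $\sigma^A$ of all basic sentences can be computed, to any precision, from $\Th_m(A)$.
\end{prop}

\begin{proof}
Suppose $A$ has quantifier reduction to depth $k$. Using $\Th_{k+2}(A)$ we find, by recursion on a basic formula $\phi$ and for any rational $\e>0$, a basic formula of depth at most $k$ within $\e$ of $\phi$ on $A$. Atomic formulas and connectives are immediate. Let $\phi=\sup_y\phi'$; infima are treated alike. The recursion gives $\chi=\sup_y\psi'$ of depth at most $k+1$ within $\e/2$ of $\phi$. Search through the basic formulas $\psi$ of depth at most $k$ until the oracle confirms that $\sup_{\bar x}(\chi\dm\psi)$ and $\sup_{\bar x}(\psi\dm\chi)$ are both less than $\e/2$. The search ends by quantifier reduction. If $\phi$ is a sentence, the oracle then approximates the value of $\psi$.

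If the theory has axioms of depth at most $k$, then it is axiomatized by the conditions $\sigma\leq r$ for $(\sigma,r)\in\Th_k(A)$. By the completeness theorem for continuous logic \cite{BP}, proofs from these axioms give arbitrarily sharp upper bounds for both $\sigma^A$ and $1-\sigma^A$, for every basic sentence $\sigma$.
\end{proof}

\begin{lem}\label{L.upper}
If $A$ has an arithmetical presentation, then each $\Th_k(A)$ is arithmetical, and $\Th(A)$ is computable from true arithmetic.
\end{lem}

\begin{proof}
Let $X\subseteq\bbN$ code the presentation. Quantifiers may be restricted to the points $P(\bar c)$ of norm less than $1$. The supremum of a bounded sequence of reals that is uniformly computable from $Y$ is computable from the Turing jump of $Y$. By induction, the values of formulas of depth at most $k$ at these points are computable from the $k$th jump $X^{(k)}$. So $\Th_k(A)$ is computable from $X^{(k+1)}$, uniformly in $k$.
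\end{proof}

We next fix a way of translating discrete sentences. Let $L$ be a many-sorted relational language without equality. Suppose we are given $[0,1]$-valued formulas, possibly with parameters: a formula $\dom(a)$ for each sort, where $a$ is a tuple of variables, and a formula $R^*$ for each relation symbol $R$. Put
\[
(\neg\theta)^*=1-\theta^*,\quad (\theta\wedge\theta')^*=\max(\theta^*,\theta'^*),\quad (\exists a\,\theta)^*=\inf_a\max(\dom(a),\theta^*).
\]

\begin{lem}\label{L.transl}
Fix a \cstar-algebra and values for the parameters, and let $\theta$ be an $L$-sentence.
\begin{enumerate}
\item Suppose that $M$ is an $L$-structure and that, in each sort, there is a map from $\{\dom<1\}$ to $M$ which sends $\{\dom=0\}$ onto $M$. Suppose also that on $\{\dom<1\}$ each $R^*$ is $0$ where $R$ holds of the images and $1$ elsewhere. Then $\theta^*$ is $0$ if $M\models\theta$, and $1$ otherwise.
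\item Without any such hypothesis, if $\theta^*<1/2$ then $\theta$ has a (possibly empty) model.
\end{enumerate}
\end{lem}

\begin{proof}
Clause (1) follows by induction on formulas. For (2), take the structure with universe $\{\dom<1/2\}$ in which $R$ is interpreted as $\{R^*<1/2\}$. By induction, a formula is true at a tuple of this structure whenever its translation is $<1/2$ there, and false whenever its translation is $>1/2$.
\end{proof}

\subsection{Generic primitive quotients}
Let $A$ be separable. Its primitive ideal space $\Prim(A)$ is a second countable Baire space, and $P\mapsto\norm{g_P}$ is lower semicontinuous, where $g_P$ is the image of $g\in A$ in $A/P$ (see \cite[Chapter~4]{Ped}). By $\esssup$ we mean the supremum on $\Prim(A)$ modulo meager sets. The next result is a form of the definability of forcing.

\begin{prop}\label{P.generic}
From a basic formula $\phi(\bar x)$ one can compute a formula $\phi^\natural(g,\bar x)$ such that, in every separable $A$,
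\[
\phi^\natural(g,\bar x)=\esssup_{P\in\Prim(A)}\ \norm{g_P}\,\phi^{A/P}(\bar x_P).
\]
\end{prop}

\begin{proof}
Write $\phi(P)$ for $\phi^{A/P}(\bar x_P)$ and $[\phi](g)$ for the right-hand side. A countable dense subset of the unit ball of $A$ has dense image in the unit ball of every quotient. Hence $\phi(P)$ is a Borel function of $P$, and $[\sup_y\phi]=\sup_y[\phi]$. Clearly $[\phi/2]=[\phi]/2$. If $\phi=\norm y$ for a term $y$, then lower semicontinuity and Kaplansky's density theorem give
\[
[\phi](g)=\sup_P\norm{g_P}\norm{y_P}=\sup_z\norm{gzy}.
\]
We claim that
\begin{equation}\label{E.minus}
[\phi\dm\psi](g)=\sup_z\big(\norm{gz}-[1-\phi](gz)-[\psi](gz)\big).
\end{equation}
This finishes the induction. Indeed, the case $\phi=1$ expresses $[1-\psi]$ through $[\psi]$, which handles infima, and then the general case handles $\dm$.

Fix $z$ and $\e>0$. For all $P$ outside a meager subset of the nonempty open set $\{P:\norm{(gz)_P}>\norm{gz}-\e\}$, the expression in parentheses is at most
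\[
\e+\norm{(gz)_P}(\phi(P)-\psi(P))\leq\e+[\phi\dm\psi](g).
\]
For the other inequality we may assume that the left-hand side of \eqref{E.minus} is positive, since $z=0$ is allowed. Let $\e>0$ be small. By the Baire property there is a nonempty open set $U$ on which, off a meager set, $\norm{g_P}$, $\phi(P)$ and $\psi(P)$ are within $\e$ of constants $\lambda$, $s$ and $t$ with $\lambda(s-t)>[\phi\dm\psi](g)-\e$. Take $z$ from an approximate unit of the ideal corresponding to $U$, with $\norm{gz}>\lambda-2\e$. Since $gz$ vanishes off $U$, the expression in parentheses is at least $\norm{gz}(s-t-2\e)$. Now let $\e\to0$.
\end{proof}

\section{Almost intertwined tuples}\label{S.Tuples}

From now on a \emph{tuple} is a $d$-tuple of contractions, where $d$ is fixed in \S\ref{S.Group}. For bounded nonnegative quantities we write $X\pe Y$ if $X\leq\omega(Y)$ for some \emph{modulus} $\omega(t)=Ct^{\vartheta}$, with rational $C>0$ and $0<\vartheta\leq1$. The modulus is absolute: it may depend on the finitely many choices made in \S\ref{S.Group}, and on nothing else. The relation $\pe$ is transitive and respects sums.

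Let $a$ and $b$ be tuples on Hilbert spaces $H$ and $K$. For a Hilbert--Schmidt operator $\xi\colon K\to H$ with $\norm\xi_2=1$ put
\[
D(a,b;\xi)=\sum_{i=1}^d\big(1-\re\langle a_i\xi,\xi b_i\rangle\big),\qquad \Delta(a,b)=\min\big(1,\inf_\xi D(a,b;\xi)\big).
\]
Equivalently, $\Delta(a,b)=\min(1,d-\norm{X_+})$, where $X=\re\sum_ia_i\otimes\bar b_i$ is taken in the minimal tensor product. So $\Delta$ makes sense for tuples in abstract \cstar-algebras. It is symmetric, it does not decrease when a completely positive contraction is applied to either tuple, and $\Delta(\bigoplus_ja^j,b)=\inf_j\Delta(a^j,b)$.

\begin{lem}\label{L.HS}
For each $i$, the four quantities
\[
\norm{a_i\xi-\xi b_i}_2,\quad 1-\norm{\xi b_i}_2,\quad\norm{a_i^*\xi-\xi b_i^*}_2,\quad\norm{b_i|\xi|-|\xi|b_i}_2
\]
are $\pe D(a,b;\xi)$. Conversely, $D(a,b;\xi)$ is $\pe$ the sum over $i$ of the first two.
\end{lem}

\begin{proof}
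The converse and the first three estimates are elementary, since all vectors involved have norm at most $1$ and $\langle a_i^*\xi,\xi b_i^*\rangle=\langle\xi b_i,a_i\xi\rangle$. The fourth is the argument of Araki and Yamagami \cite{AY}. Let $Y=\left(\begin{smallmatrix}0&\xi\\\xi^*&0\end{smallmatrix}\right)$ and $z=a_i\oplus b_i$. Computing in an eigenbasis of $Y$ gives $\norm{[z,|Y|]}_2\leq\norm{[z,Y]}_2$. Now use $|Y|=|\xi^*|\oplus|\xi|$ and the first and third estimates.
\end{proof}

\begin{prop}\label{P.mu}
For each $r$ there is a nonnegative formula $\mu(a,b)$, where $a$ is a tuple in $M_r(A)$ and $b$ is a tuple in $A$, with the following properties.
\begin{enumerate}
\item If $A$ is primitive, then $\mu(a,b)\pe\Delta(a,b)$.
\item If $a$ or $b$ lies in a nuclear subalgebra, then $\Delta(a,b)\pe\mu(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a tuple $x$ in $A$ let
\[
\gamma(x)=\sup_{y_1,\dots,y_d}\min\spec\Big(\re\sum_i(y_i-x_i^*y_ix_i)\Big).
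\]
This is a formula, as $\min\spec(s)=L-\norm{L-s}$ for self-adjoint $s$ and $L\geq\norm s$. By the minimax theorem,
\begin{equation}\label{E.gamma}
\gamma(x)=\min_\rho\sum_i\norm{\rho-\rho(x_i^*\,\cdot\,x_i)},
\end{equation}
where $\rho$ ranges over the states of $A$. Define
\[
\mu(a,b)=\inf_w\gamma\big(\tfrac12(w^*aw+b)\big),
\]
where $w$ ranges over the contractions in $M_{r,1}(A)$. To make this a formula, let the entries of $w$ range over the unit ball and add a large multiple of $\norm{w^*w}\dm1$.

(1) Represent $A$ faithfully and irreducibly on $H$. Let $\Delta(a,b)<t<1$, and choose $\xi\colon H\to H^r$ of finite rank with $D(a,b;\xi)<t$. Kadison's transitivity theorem gives a unitary in $M_r(A)$ whose first column $w$ satisfies $w|\xi|=\xi$. Then $D(w^*aw,b;|\xi|)=D(a,b;\xi)$. Also $D(b,b;|\xi|)\pe t$ by Lemma~\ref{L.HS}. So $x=\frac12(w^*aw+b)$ satisfies $D(x,b;|\xi|)\pe t$. It follows that
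\[
\norm{x_i|\xi|-|\xi|b_i}_2\pe t\quad\text{and}\quad\norm{|\xi|(1-b_ib_i^*)|\xi|}_1=1-\norm{|\xi|b_i}_2^2\pe t.
\]
Hence $\norm{x_i|\xi|^2x_i^*-|\xi|^2}_1\pe t$, and the state $\Tr(|\xi|^2\,\cdot\,)$ shows that $\gamma(x)\pe t$.

(2) Let $\mu(a,b)<t<1$, and choose $w$ and $\rho$ for which the sum in \eqref{E.gamma} is less than $t$ at $x=\frac12(w^*aw+b)$. Let $A^{**}$ act in standard form on $\mathcal H$, with conjugation $J$, and let $\zeta$ be the vector of the natural cone that represents $\rho$. We use two facts from \cite{Haa}: the cone is invariant under the operators $xJxJ$, and the squared distance between two of its vectors is at most the distance between their functionals.

The functional of $x_iJx_iJ\zeta$ is $y\mapsto\langle x_i^*yx_i\zeta,Jx_i^*x_i\zeta\rangle$. Since $\norm{Jx_i^*x_i\zeta-\zeta}^2\leq\rho(1-x_i^*x_i)<t$, it is within $t+t^{1/2}$ of $\rho$. Therefore $1-\re\langle x_iJx_iJ\zeta,\zeta\rangle\pe t$. This inner product is the average of four numbers of absolute value at most $1$, and one of them is
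\[
\langle w^*a_iwJb_iJ\zeta,\zeta\rangle=\langle a_i(1_r\otimes Jb_iJ)w\zeta,w\zeta\rangle.
\]
So the real part of the latter differs from $1$ by an amount $\pe t$. By nuclearity, the representation $y\otimes\bar z\mapsto y(1_r\otimes JzJ)$ on $\mathcal H^r$ is continuous for the minimal norm on the tensor product of two subalgebras containing $a$ and $\bar b$. As $\norm{w\zeta}\leq1$, we get $\Delta(a,b)\pe t$.
\end{proof}

\subsection{A self-similar Kazhdan group}\label{S.Group}
The group $\Gamma=\bbZ^3\rtimes\SL_3(\bbZ)$ is finitely presented and has property (T) (\cite[Example~1.7.4]{BHV}). Fix a symmetric generating set $s_1,\dots,s_d$ in which $s_1$ is the identity. Fix also a finite set of positive words $R$ such that the relations $R=1$ present $\Gamma$ as a monoid. Property (T) gives a constant $C_\Gamma$ such that, in any unitary representation $\pi$, every vector $\zeta$ is within $C_\Gamma\max_i\norm{\pi(s_i)\zeta-\zeta}$ of the space of invariant vectors. We identify $\pi$ with the tuple $(\pi(s_i))_i$.

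Let $\Lambda=\{2^i3^j:i,j\geq1\}$. For $n\in\Lambda$ let $X_n$ be the set of characters of $\bbZ^3$ of order exactly $n$, and define a representation on $\ell^2(X_n)$ by
\[
\pi_n(v,g)\delta_\chi=(g\chi)(v)\,\delta_{g\chi},\qquad\text{where }g\chi=\chi\circ g^{-1}.
\]
The characters of $\bbZ^3$ occurring in $\pi_n$ have multiplicity one, and $\SL_3(\bbZ)$ permutes them transitively. So the $\pi_n$ are irreducible. They are pairwise inequivalent, and their dimensions tend to infinity. For finite $F\subseteq\Lambda$ let $\pi_F=\bigoplus_{n\in F}\pi_n$.

Let $p\in\{2,3\}$. The subgroup $\Gamma_p=p\bbZ^3\rtimes\SL_3(\bbZ)$ has index $p^3$, and $\beta_p(pv,g)=(v,g)$ is an isomorphism of $\Gamma_p$ onto $\Gamma$. Fix a set $T$ of coset representatives. For $t\in T$ write $s_it=t'k$ with $t'\in T$ and $k\in\Gamma_p$, and choose a positive word $W_{i,t}$ representing $\beta_p(k)$. By padding with $s_1$ we make all these words have the same length $\ell\geq1$.

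For a tuple $b$ in $A$, let $\Phi_pb$ be the tuple in $M_{p^3}(A)$ whose $i$th member has the entries $W_{i,t}(b)$ at the positions $(t',t)$, and zero elsewhere. If $\pi$ is a representation, then $\Phi_p\pi$ is the representation induced from $\pi\circ\beta_p$. We also put $\Phi_1b=b$.

\begin{lem}\label{L.Phi}
For $n\in\Lambda$ and $p\in\{1,2,3\}$ we have $\Phi_p\pi_n\cong\pi_{pn}$, and $\Delta(\Phi_pb,\pi_{pn})\pe\Delta(b,\pi_n)$ for every tuple $b$.
\end{lem}

\begin{proof}
Let $p\neq1$. Since $p$ divides $n$, every $p$th root of a character of order $n$ has order $pn$. Thus $|X_{pn}|=p^3|X_n|$. The map $\delta_{\chi'}\mapsto\sum_{\chi^p=\chi'}\delta_\chi$ intertwines $\pi_n\circ\beta_p$ with the restriction of $\pi_{pn}$ to $\Gamma_p$. By Frobenius reciprocity $\pi_{pn}$ is contained in $\Phi_p\pi_n$, and the dimensions agree.

For a word $W$ of length $\ell$ we have $\norm{W(b)\xi-\xi W(\pi_n)}_2\leq\ell\max_i\norm{b_i\xi-\xi\pi_n(s_i)}_2$. The second assertion follows by applying Lemma~\ref{L.HS} to $p^{-3/2}1_{p^3}\otimes\xi$.
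\end{proof}

The following quantifier-free formula says that $b$ is nearly a representation of $\Gamma$ on the support of $h$:
\[
\rel(b,h)=\max\Big(\norm{h-h^*},\ \max_i\norm{[h,b_i]},\ \max_R\norm{h(R(b)-1)}\Big).
\]
We write $hb$ for the tuple $(hb_i)_i$. Clause (4) below is what keeps errors from accumulating when $\Phi_2$ and $\Phi_3$ are iterated.

\begin{lem}\label{L.T}
There is $\kappa\in(0,1)$ such that the following hold for $m,n\in\Lambda$.
\begin{enumerate}
\item $\Delta(\pi_n,\pi_n)=0$, and $\Delta(\pi_m,\pi_n)\geq\kappa$ if $m\neq n$.
\item $\Delta(a,b)\pe\Delta(a,\pi_n)+\Delta(b,\pi_n)$ for all tuples $a$ and $b$.
\item If $u$ is a tuple in an exact \cstar-algebra, then $\{n:\Delta(u,\pi_n)<\kappa\}$ is finite.
\item For every $\e>0$ there is $\eta>0$, independent of $n$, such that $\rel(b,h)<\eta$ and $\Delta(hb,\pi_n)<\kappa$ imply $\Delta(b,\pi_n)<\e$.
\end{enumerate}
\end{lem}

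\begin{proof}
Each clause holds for all sufficiently small $\kappa$. Clause (1) follows from property (T) and Schur's lemma.

Let $\lambda=(\dim\pi_n)^{-1/2}$. Apply property (T) to the conjugation action of $\pi_n$. By Lemma~\ref{L.HS}, the distance from $|\xi|$ to the scalars is $\pe D(a,\pi_n;\xi)$. Since $|\xi|$ is a positive unit vector,
\begin{equation}\label{E.flat}
\norm{|\xi|-\lambda1}_2\pe D(a,\pi_n;\xi).
\end{equation}

(2) Suppose $D(a,\pi_n;\xi)$ and $D(b,\pi_n;\zeta)$ are less than $t$, and take polar decompositions $\xi=v|\xi|$ and $\zeta=w|\zeta|$. Write $\approx$ for equality up to an error $\pe t$ in $\norm\cdot_2$, and let $z=\pi_n(s_i)$. By \eqref{E.flat}, $\xi\approx\lambda v$ and $\zeta\approx\lambda w$. Lemma~\ref{L.HS} now gives
\[
a_i\xi w^*\approx\xi zw^*\approx vz\zeta^*\approx v\zeta^*b_i\approx\xi w^*b_i.
\]
Moreover $\norm{vz\zeta^*}_2=\norm{vz|\zeta|}_2\approx\norm{\lambda v}_2\approx1$. Hence $1-\re\langle a_i\xi w^*,\xi w^*b_i\rangle\pe t$. As $\norm{\xi w^*}_2\leq1$, we get $\Delta(a,b)\pe t$.

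(3) The inclusion of an exact algebra $A$ in $\mathcal B(H)$ is nuclear (\cite[Theorem~3.9.1]{BO}). So there are completely positive contractions $\psi\colon A\to M_N(\bbC)$ and $\psi'\colon M_N(\bbC)\to\mathcal B(H)$ with $\sum_i\norm{\psi'\psi(u_i)-u_i}<\kappa$. If $\Delta(u,\pi_n)<\kappa$ then
\[
\Delta(\psi(u),\pi_n)\leq\Delta(\psi'\psi(u),\pi_n)<2\kappa.
\]
An operator $\xi$ witnessing this has rank at most $N$. For small $\kappa$, \eqref{E.flat} gives $1-N\lambda^2\leq\norm{|\xi|-\lambda1}_2^2<1/2$, so $\dim\pi_n<2N$.

(4) Suppose this fails for some $\e$, and take a sequence of counterexamples with $\eta\to0$. Let $B_i$ and $h$ denote the ultraproducts of the operators $b_i\otimes\overline{\pi_n(s_i)}$ and $h\otimes1$, acting on the ultraproduct of the Hilbert spaces. Then $h$ is self-adjoint and commutes with the $B_i$, and $h(R(B)-1)=0$ for every relator $R$. On the closure $L$ of the range of $h$, the $B_i$ therefore define a representation of $\Gamma$ by contractions, hence by unitaries.

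There is a unit vector $\zeta$ with $\sum_i(1-\re\langle hB_i\zeta,\zeta\rangle)\leq\kappa$, and after projecting and normalizing we may assume $\zeta\in L$. Then $\norm{hB_i\zeta-\zeta}\leq(2\kappa)^{1/2}$ for all $i$. Since $B_1=1$ on $L$, it follows that $\norm{B_i\zeta-\zeta}\leq2(2\kappa)^{1/2}$. If $2(2\kappa)^{1/2}C_\Gamma<1$, the $B_i$ have a common fixed unit vector. So $\Delta(b,\pi_n)\to0$ along the ultrafilter, a contradiction.
\end{proof}

Our algebras may have no nontrivial projections, so we place representations in them by means of cones.

\begin{defn}
Let $\pi$ be a representation of $\Gamma$ of dimension $N$. A \emph{copy} of $\pi$ in $A$ is a tuple $(\psi(f\otimes\pi(s_i)))_i$, where $\psi\colon C_0((0,1])\otimes M_N(\bbC)\to A$ is a $^*$-homomorphism, $0\leq f\leq1$, and $\norm{\psi(f\otimes1)}=1$. The zero tuple counts as a copy of $\pi_\emptyset$.
\end{defn}

\begin{lem}\label{L.copy}
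\begin{enumerate}
\item A copy $c$ of $\pi$ lies in a nuclear subalgebra, and $\Delta(c,a)=\Delta(\pi,a)$ for every tuple $a$.
\item If $c$ is a copy of $\pi_n$, then $\Phi_pc$ is a copy of $\pi_{pn}$.
\item If $A$ has an irreducible representation of dimension at least $\dim\pi$, then there are $b$ and $h$ in $A$ such that $\rel(b,h)=0$ and both $b$ and $hb$ are copies of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The range of $\psi$ is $C_0(Y)\otimes M_N(\bbC)$ for a closed set $Y\subseteq(0,1]$ on which $f$ attains the value $1$. This gives (1). For (2), use $f^\ell$ in place of $f$, and Lemma~\ref{L.Phi}.

In (3), Kadison's transitivity theorem shows that $M_N(\bbC)$ is a quotient of a subalgebra of $A$. The cone over $M_N(\bbC)$ is projective (\cite[Theorem~10.2.1]{Lor}), so evaluation at $1$ lifts to a $^*$-homomorphism $\psi$ into $A$. Put $b_i=\psi(\min(2t,1)\otimes\pi(s_i))$ and $h=\psi((2t\dm1)\otimes1)$.
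\end{proof}

By Proposition~\ref{P.mu} and Lemma~\ref{L.copy}(1), in a primitive algebra each of $\mu(a,b)$ and $\Delta(a,b)$ is $\pe$ the other whenever one of the two tuples is a copy. We use this without further mention.

\section{Arithmetic in exact \cstar-algebras}\label{S.Arith}

In this section $B$ is a primitive \cstar-algebra. If $a$ is a copy of $\pi_n$ in $B$, then by Lemma~\ref{L.T}(2) all tuples $b$ and $c$ in $B$ satisfy
\[
\mu(b,c)\pe\Delta(b,\pi_n)+\Delta(c,\pi_n)\pe\mu(b,a)+\mu(c,a).
\]
Let $\omega$ be a modulus for this estimate, and put
\[
\alpha(a)=\sup_{b,c}\big(\mu(b,c)\dm\omega(\mu(b,a)+\mu(c,a))\big).
\]
Then $\alpha$ vanishes on all copies of the representations $\pi_n$.

\begin{defn}
Let $n\in\Lambda$, and assume that $B$ has an irreducible representation of dimension at least $\dim\pi_{3n}$. A tuple $a$ in $B$ is an \emph{$\e$-name} of $n$ if $\alpha(a)\leq\e$ and $\Delta(a,\pi_n)\leq\e$.
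\end{defn}

If $a$ is an $\e$-name of $n$, then
\begin{align}
\Delta(b,\pi_n)&\pe\e+\mu(b,a)&&\text{for tuples $b$ in $B$},\label{E.N1}\\
\mu(b,a)&\pe\e+\Delta(b,\pi_n)&&\text{for tuples $b$ in $M_r(B)$}.\label{E.N2}
\end{align}
For \eqref{E.N1}, take a copy $c$ of $\pi_n$. Then $\mu(c,a)\pe\e$, and so $\Delta(b,\pi_n)\pe\mu(b,c)\pe\alpha(a)+\mu(b,a)+\e$. The estimate \eqref{E.N2} follows from Proposition~\ref{P.mu}(1) and Lemma~\ref{L.T}(2).

\begin{lem}\label{L.names}
The following hold with $[0,1]$-valued formulas and constants that do not depend on $B$.
\begin{enumerate}
\item There are $\e>0$ and formulas $S_1,S_2,S_3$ such that, for $\e$-names $a$ of $n$ and $a'$ of $n'$, the value $S_p(a,a')$ is $0$ if $n'=pn$ and $1$ otherwise.
\item For every $c>0$ there are $c'\in(0,c)$, $\e>0$ and a formula $\In$ such that, for every $\e$-name $a$ of $n$ and every tuple $u$, the value $\In(a,u)$ is $0$ if $\Delta(u,\pi_n)\leq c'$ and $1$ if $\Delta(u,\pi_n)\geq c$.
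\end{enumerate}
\end{lem}

\begin{proof}
(1) If $n'=pn$, then \eqref{E.N2}, Lemma~\ref{L.Phi} and \eqref{E.N1} give, for every $b$,
\[
\mu(\Phi_pb,a')\pe\e+\Delta(\Phi_pb,\pi_{pn})\pe\e+\Delta(b,\pi_n)\pe\e+\mu(b,a).
\]
Let $\omega'$ be a modulus for this estimate, and put
\[
\sigma_p(a,a')=\sup_b\big(\mu(\Phi_pb,a')\dm\omega'(\mu(b,a))\big).
\]
Moduli are subadditive, so $\sigma_p(a,a')\leq\omega'(\e)$ if $n'=pn$. If $n'\neq pn$, take copies $b$ of $\pi_n$ and $c$ of $\pi_{pn}$ in $B$. Then $\mu(b,a)\pe\e$, whereas by \eqref{E.N1} and Lemma~\ref{L.copy}(2)
\[
\kappa\leq\Delta(c,\pi_{n'})\pe\e+\mu(c,a')\pe\e+\Delta(\pi_{pn},a')\pe\e+\mu(\Phi_pb,a').
\]
So for small $\e$ the value $\sigma_p(a,a')$ exceeds an absolute positive constant. We obtain $S_p$ by composing $\sigma_p$ with a piecewise linear function.

(2) By \eqref{E.N1} there is $c''>0$ such that, for small $\e$, $\Delta(u,\pi_n)\geq c$ implies $\mu(u,a)\geq c''$. By \eqref{E.N2}, for small $\e$ and $c'$, $\Delta(u,\pi_n)\leq c'$ implies $\mu(u,a)\leq c''/2$. Compose $\mu(u,a)$ with a piecewise linear function.
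\end{proof}

The case $p=1$ shows that, for small $\e$, a tuple is an $\e$-name of at most one $n$. The main step is to recognize the names.

\begin{prop}\label{P.dom}
For every $\e>0$ there is a $[0,1]$-valued formula $\dom$ with the following properties in every infinite-dimensional primitive exact $B$. It vanishes on all copies of $\pi_n$, for $n\in\Lambda$, and every tuple with $\dom(a)<1$ is an $\e$-name of some $n\in\Lambda$.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\mu(b,u)<\delta$ implies $\Delta(b,u)<\kappa$ whenever $u$ is a copy. Choose $\delta'\in(0,\kappa)$ such that $\Delta(b,u)<\delta'$ implies $\mu(b,u)\leq\delta/2$. These constants are absolute. Let $\e'>0$, take $\eta$ for $\e'$ from Lemma~\ref{L.T}(4), and put
\[
H(b,h,u)=\min\big(1\dm\rel(b,h)/\eta,\ 2\dm2\mu(hb,u)/\delta\big).
\]
Lemmas~\ref{L.T}(4) and~\ref{L.copy}(3) give, respectively:
\begin{enumerate}[label=(\alph*)]
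\item if $u$ is a copy of $\pi_F$ and $H(b,h,u)>0$, then $\Delta(b,\pi_n)<\e'$ for some $n\in F$;
\item if $u$ is any tuple with $\Delta(u,\pi_n)<\delta'$, then $H(b,h,u)=1$ for some copy $b$ of $\pi_n$ and some $h$.
\end{enumerate}
Define
\[
\st(a)=\inf_u\max\Big(\mu(\pi_6,u),\ \sup_{b,h}\min\big(H(b,h,u),\mu(b,a),\mu(\Phi_2b,u),\mu(\Phi_3b,u)\big)\Big),
\]
where $\pi_6$ is regarded as a tuple of scalar matrices. Informally, $\st(a)=0$ says that some set contains $6$, and that each of its elements either is $a$ or has a successor in the set.

Suppose $a$ is a copy of $\pi_n$. Choose $F=\{n_0,\dots,n_k\}$ with $n_0=6$, $n_k=n$ and $n_{j+1}/n_j\in\{2,3\}$, and let $u$ be a copy of $\pi_F$. Then $\mu(\pi_6,u)=0$. If $H(b,h,u)>0$, then $\Delta(b,\pi_{n_j})<\e'$ for some $j$, by (a). If $j=k$, then $\mu(b,a)\pe\e'$. If $j<k$, then $\mu(\Phi_pb,u)\pe\e'$ for $p=n_{j+1}/n_j$, by Lemma~\ref{L.Phi}. Therefore $\st(a)\pe\e'$.

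Now let $a$ be any tuple with $\st(a)<t$, as witnessed by $u$. Assume that $t$ is less than a sufficiently small absolute constant. The set
\[
F=\{n\in\Lambda:\Delta(u,\pi_n)<\delta'\}
\]
contains $6$, by Proposition~\ref{P.mu}(2). It is finite by Lemma~\ref{L.T}(3), because $B$ is exact. Let $n=\max F$, and take $b$ and $h$ as in (b). For $p=2,3$ the tuple $\Phi_pb$ is a copy of $\pi_{pn}$, and $pn\notin F$. So $\delta'\pe\mu(\Phi_pb,u)$, and hence $\mu(\Phi_pb,u)>t$. The only term of the minimum that can be less than $t$ is $\mu(b,a)$. Thus $\Delta(a,\pi_n)\pe t$, with a modulus that does not depend on $\e'$.

Choose $t$ so small that $\alpha(a)+\st(a)<t$ forces $a$ to be an $\e$-name. Then choose $\e'$ so small that $\st\leq t/2$ on copies of the $\pi_n$. Let $\dom=\min(1,2(\alpha+\st)/t\dm1)$.
\end{proof}

Let $\mathcal G$ be the two-sorted structure consisting of $\Lambda$ and its finite subsets, with membership and the relations $n'=pn$ for $p=1,2,3$. Let $\mathcal G^+$ be defined likewise using all subsets. The following fact is classical.

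\begin{lem}\label{L.grid}
The structure $\mathcal G$ interprets $(\bbN,+,\cdot)$, and $\mathcal G^+$ interprets the standard model of second-order arithmetic.
\end{lem}

\begin{proof}
Identify $\Lambda$ with $\bbN^2$. Steps by $(1,0)$, by $(0,1)$ and by $(1,-1)$ are definable. A point $y$ can be reached from $x$ by steps of one kind if and only if it lies in a set in which every point other than $x$ has a predecessor of that kind. So the maps sending $(i,j)$ to $(i,0)$, to $(0,j)$ and to $(j,0)$ are definable. Identifying $\bbN$ with the first axis, we can therefore quantify over finite (respectively, all) binary relations on $\bbN$. Addition and then multiplication are defined by their usual recursions.
\end{proof}

\begin{thm}\label{T.arith}
From a sentence $\theta$ of arithmetic one can compute a sentence $\sigma_\theta$ whose value in every infinite-dimensional primitive exact \cstar-algebra is $0$ if $\theta$ is true and $1$ if $\theta$ is false.
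\end{thm}

\begin{proof}
By Lemma~\ref{L.grid} it suffices to verify the hypotheses of Lemma~\ref{L.transl}(1) for $\mathcal G$. Apply Lemma~\ref{L.names}(2) three times to get $\kappa=c_0>c_1>c_2>c_3>0$ and formulas $\In_0,\In_1,\In_2$. For a name $a$ of $n$, the value $\In_j(a,u)$ is $0$ if $\Delta(u,\pi_n)\leq c_{j+1}$ and $1$ if $\Delta(u,\pi_n)\geq c_j$. Let $\e$ be small enough for these formulas and for the $S_p$, and take $\dom$ from Proposition~\ref{P.dom}. This takes care of the sort $\Lambda$ and its three relations.

For the sort of finite sets we use the domain formula
\[
\Set(u)=\sup_a\min\big(1-\dom(a),\ \In_2(a,u),\ 1-\In_0(a,u)\big).
\]
Suppose $\Set(u)<1$. Taking for $a$ a copy of $\pi_n$, we see that $\Delta(u,\pi_n)\notin[c_2,c_1]$ for every $n$. Map $u$ to $F(u)=\{n:\Delta(u,\pi_n)<c_2\}$, which is finite by Lemma~\ref{L.T}(3). For every $\e$-name $a$ of $n$, the value $\In_1(a,u)$ is then $0$ if $n\in F(u)$ and $1$ otherwise.

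Finally, if $u$ is a copy of $\pi_F$, then $\Delta(u,\pi_n)$ is $0$ for $n\in F$ and at least $\kappa$ for $n\notin F$. So $\Set(u)=0$ and $F(u)=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For each $N$, the set of $P\in\Prim(A)$ with $\dim A/P\leq N^2$ is closed. Its interior corresponds to a subhomogeneous ideal, and is therefore empty. So $A/P$ is infinite-dimensional for a comeager set of $P$. Quotients of exact algebras are exact (\cite[Corollary~9.4.3]{BO}). Given a sentence $\theta$ of arithmetic, compute a basic sentence $\sigma$ within $1/4$ of $\sigma_\theta$. By Proposition~\ref{P.generic} and Theorem~\ref{T.arith}, the value of $\sigma^\natural(1)$ in $A$ is at most $1/4$ if $\theta$ is true, and at least $3/4$ otherwise. Thus any oracle that approximates the values of sentences in $A$ computes true arithmetic.

Clause (1) now follows from Lemma~\ref{L.upper}. If (2) or (3) failed, then Proposition~\ref{P.test} and Lemma~\ref{L.upper}, applied to $A$ or to its expansion, would provide such an oracle that is arithmetical. This contradicts Tarski's theorem on the undefinability of truth.
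\end{proof}

The hypotheses hold for the Cuntz algebras and for rotation algebras with computable irrational angle, which are simple and given by computable relations (see \cite{Fox}). They hold for the CAR algebra and the Jiang--Su algebra, which are inductive limits along explicit maps. For groups we obtain the following.

\begin{cor}\label{C.groups}
Let $G$ be a finitely generated exact group that is not virtually abelian. Then $\Th(\cst_r(G))$ computes true arithmetic. If $G$ is recursively presented, then $\cst_r(G)$ does not have quantifier reduction, even with a symbol for its canonical trace $\tau$.
\end{cor}

\begin{proof}
The weak closure of a nonzero subhomogeneous ideal would be a type I summand of $L(G)$. By Kaniuth's theorem \cite{Kan}, the elements with finite conjugacy class would then form a subgroup of finite index. That subgroup is finitely generated, so its center would have finite index in $G$, contrary to assumption. If $G$ is recursively presented then $\tau$ is arithmetical on the group ring over $\bbQ(i)$, and so is the norm, because $\norm x^2=\sup_m\tau((x^*x)^m)^{1/m}$.
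\end{proof}

As far as quantifier reduction is concerned, it is enough that the hypothesis on ideals hold in a part of the algebra.

\begin{cor}
An exact \cstar-algebra with an arithmetical presentation and quantifier reduction is residually finite-dimensional.
\end{cor}

\begin{proof}
Suppose the intersection $I$ of the kernels of the finite-dimensional representations of $A$ is nonzero. Choose a self-adjoint contraction $x=P(\bar c)$ at distance less than $1/4$ from a positive element of $I$ of norm $1$. Then $g=(x-1/4)_+$ is a nonzero element of $I$, and $(A,g)$ has an arithmetical presentation. Since $A/P$ is infinite-dimensional whenever $g_P\neq0$, the proof of Theorem~\ref{T1} works with $\sigma^\natural(g)$ in place of $\sigma^\natural(1)$. So $(A,g)$ does not have quantifier reduction, and neither does $A$.
\end{proof}

\subsection{Factors}
In a factor, a single tuple can contain all the $\pi_n$. We therefore recognize $\Lambda$ as the least inductive set instead.

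\begin{proof}[Proof of Theorem~\ref{T3}]
Let $M$ be the factor. It has a smallest nonzero ideal, so it is primitive. Embed the algebras $\mathcal B(\ell^2(X_n))$ in $M$ with pairwise orthogonal units $z_n$. For arbitrary $F\subseteq\Lambda$ let $u_F$ be the strong sum of the images of $\pi_n$, $n\in F$. We claim that
\begin{equation}\label{E.normal}
\inf_n\Delta(b,\pi_n)\pe\mu(b,u_\Lambda)\qquad\text{for all tuples $b$ in $M$}.
\end{equation}
The unit ball of $M$ is weak$^*$-compact, so the minimax theorem also gives \eqref{E.gamma} with an infimum over normal states. In the proof of Proposition~\ref{P.mu}(2) we may then use the standard form of $M$ itself. There the operator $\re\sum_ib_iJ(u_\Lambda)_iJ$ is the direct sum of zero and of its restrictions to the ranges of the projections $Jz_nJ$. On each of these ranges the second tuple is a multiple of $\pi_n$, and \eqref{E.normal} follows.

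By \eqref{E.normal} we can choose $\delta$ in the proof of Proposition~\ref{P.dom} so that (a) holds for $u=u_\Lambda$ and $F=\Lambda$. With the resulting $\delta'$ and $H$, put
\[
\ind(u)=\max\Big(\mu(\pi_6,u),\ \max_{p=2,3}\sup_{b,h}\min\big(H(b,h,u),\mu(\Phi_pb,u)\big)\Big).
\]
By (a) and Lemma~\ref{L.Phi}, $\ind(u_\Lambda)\pe\e'$. Suppose that $\ind(u)<t$, where $t$ is less than a small absolute constant. Then $\Delta(u,\pi_6)\pe t$. By (b), $\Delta(u,\pi_n)<\delta'$ implies $\Delta(u,\pi_{pn})\pe t$, and so $\Delta(u,\pi_{pn})<\delta'$. By induction $\Delta(u,\pi_n)\pe t$ for all $n$, with a modulus independent of $n$. Hence, for a suitable absolute modulus $\omega''$, the formula
\[
\st'(a)=\sup_u\big(\mu(a,u)\dm\omega''(\ind(u))\big)
\]
vanishes on all copies of the $\pi_n$. Taking $u=u_\Lambda$ and using \eqref{E.normal}, we get $\inf_n\Delta(a,\pi_n)\pe\st'(a)+\e'$ for every $a$. So the conclusion of Proposition~\ref{P.dom} holds in $M$, with $\st'$ in place of $\st$. Every subset of $\Lambda$ is coded by some $u_F$, so the proof of Theorem~\ref{T.arith} now interprets $\mathcal G^+$. The first assertion follows from Lemma~\ref{L.grid}.

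Each factor in the second assertion is $\mathcal B(\ell^2)$ or $L(G)$ for a computable group $G$. Identify operators with their matrices. The unit ball is then an arithmetical set of reals, on which the norms of $^*$-polynomials are uniformly arithmetical. So each $\Th_k(M)$ is definable in second-order arithmetic. By Proposition~\ref{P.test}, quantifier reduction would make true second-order arithmetic definable there as well, contradicting Tarski's theorem.
\end{proof}

\section{Undecidability and questions}\label{S.Und}

Without exactness we cannot in general recognize the whole grid. Finite parts of it can still be defined with parameters, and that is enough for undecidability.

We use the standard encoding of computations by tilings that underlies Trakhtenbrot's theorem (see \cite{BGG}). From a Turing machine $\mathsf M$ it computes a first-order sentence $\theta_{\mathsf M}$ in horizontal and vertical successor relations and finitely many unary predicates. If $\mathsf M$ accepts the empty input, then $\theta_{\mathsf M}$ holds in a finite rectangular grid, labelled by the space-time diagram of the computation. If $\mathsf M$ halts and rejects, then $\theta_{\mathsf M}$ has no model, whether empty, finite or infinite. We remove equality by replacing it with a binary relation that is asserted to be a congruence. No computable set separates the accepting machines from the rejecting ones.

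\begin{proof}[Proof of Theorem~\ref{T2}]
Take $S_1,S_2,S_3$ and $\In$ from Lemma~\ref{L.names}, with $c=\kappa$, and let $\e$ be small enough for all of them. If $u$ is a copy of $\pi_F$, then $\min_{n\in F}\Delta(a,\pi_n)\pe\mu(a,u)$. So a piecewise linear function of $\alpha(a)+\mu(a,u)$ gives a formula $\dom(a;u)$, independent of $F$, with the following properties for such $u$ in every primitive algebra of sufficiently large dimension. It vanishes on copies of $\pi_n$ for $n\in F$, and it is less than $1$ only on $\e$-names of elements of $F$.

Translate $\theta_{\mathsf M}$ using this domain formula, $S_1$ for the congruence, $S_2$ and $S_3$ for the successor relations, and $\In(a,u^j)$ for the $j$th unary predicate. Let $\sigma_{\mathsf M}$ be the infimum of the translation over the parameters $u,u^1,\dots,u^k$.

If $\mathsf M$ rejects, then $\sigma_{\mathsf M}\geq1/2$ in every \cstar-algebra, by Lemma~\ref{L.transl}(2). If $\mathsf M$ accepts, identify the finite model with a rectangle $F\subseteq\Lambda$ carrying subsets $F_1,\dots,F_k$, and take for the parameters copies of $\pi_F,\pi_{F_1},\dots,\pi_{F_k}$. By Lemma~\ref{L.transl}(1) there is $N$ such that $\sigma_{\mathsf M}=0$ in every primitive algebra of dimension greater than $N^2$, finite or not.

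Now suppose $A$ is not subhomogeneous. Having irreducible representations of dimension at most $N$ only is equivalent to a polynomial identity, by the Amitsur--Levitzki theorem. So we may replace $A$ with a separable elementary submodel. For every $N$ the set $\{P:\dim A/P>N^2\}$ is open and nonempty, hence nonmeager. Therefore $\esssup_P(1-\sigma_{\mathsf M}^{A/P})$ is $1$ if $\mathsf M$ accepts, and at most $1/2$ if $\mathsf M$ rejects. If the theory of $A$ were decidable, Proposition~\ref{P.generic} would let us approximate this number and separate the two sets of machines.
\end{proof}

Theorems~\ref{T1} and~\ref{T2} also hold for nonunital $A$, in the language without a unit. The norm of the unitization $\tilde A$ is given by $\norm{a+\lambda}=\sup_{\norm x\leq1}\norm{ax+\lambda x}$, and quantifiers over $\lambda$ can be approximated using finite nets. So the values of sentences in $\tilde A$ can be computed from those in $A$. Exactness, the absence of nonzero subhomogeneous ideals, and failure of subhomogeneity all pass from $A$ to $\tilde A$.

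Exactness cannot be omitted from the first assertion of Theorem~\ref{T1}. Unital purely infinite simple \cstar-algebras have a computable set of axioms, and by the completeness theorem \cite{BP} these axioms have an arithmetical completion. We do not know whether either of the two main hypotheses is needed for the conclusion about quantifier reduction.

\begin{q}
Is there an infinite-dimensional simple \cstar-algebra with quantifier reduction? Does the full group algebra $\cst(\bbF_2)$ have quantifier reduction?
\end{q}

Our proof shows that if a separable exact algebra answers the first question, then each of its presentations has a finite Turing jump that computes true arithmetic. Finally, Theorem~\ref{T2} reduces the classification of decidable theories of \cstar-algebras to the following problem.

\begin{q}
Which subhomogeneous \cstar-algebras have a decidable theory?
\end{q}

\end{document}
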